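\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{tikz}
\usepackage[round]{natbib}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\lev}[1]{\mathcal{C}_{#1}}
\newcommand{\ep}{\varepsilon}
\newcommand{\len}[2]{\|#1\|_{#2}}
\newcommand{\la}{\mathtt{a}}
\newcommand{\lb}{\mathtt{b}}
\newcommand{\lc}{\mathtt{c}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\RR}{\mathsf{R}}

\title{MIX is not in Weir's control hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the MIX language belongs to no level of Weir's hierarchy of
control languages. This was previously known only up to the second level, that
of the tree adjoining languages, where it is the theorem of Kanazawa and
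Salvati (2012). Our proof is geometric and self-contained: each level of
control amounts to folding paths in the plane, and we construct paths that
survive any given number of folds. It follows that no finite amount of iterated
control yields extreme free word order, although multiple context-free grammars
do.
\end{abstract}

\section{Introduction}

A string over $\{\la,\lb,\lc\}$ belongs to the language \emph{MIX} when the
three letters occur equally often in it, in whatever order. Since
\citet{Bach81}, this language has served as the standard model of unrestricted
word order. \citet{Joshi85} considered such freedom linguistically irrelevant,
and conjectured that tree adjoining grammars cannot produce it.
\citet{JVW91} went further, suggesting that perhaps no mildly
context-sensitive formalism should.

This suggestion has been decided at both ends of the range of mildly
context-sensitive formalisms. \citet{KS12} proved that MIX is not a tree
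adjoining language. At the other end, \citet{Salvati15} showed that it is a
multiple context-free language; see \citet{Nederhof16} for a second proof, and
\citet{Ho18} and \citet{GMS22} for larger alphabets.

Between the two ends lie two well-studied infinite hierarchies, each with the
context-free languages as its first level and the tree adjoining languages as
its second. One consists of the well-nested multiple context-free languages.
MIX is conjectured to lie outside it, and \citet{Yuyama26} recently proved this
for the analogue of MIX with four letters. The other is the \emph{control
hierarchy} of \citet{Weir92}, in which a language of one level constrains the
derivations of a context-free grammar to give a language of the next. Every
level can be recognized in polynomial time \citep{PS92}. The same hierarchy
arises from linear indexed grammars with several pushdowns \citep{Wartena00}
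and from multi-dimensional trees \citep{Rogers03}, and \citet{Rogers04} has
applied its third level to syntax. See \citet{BCC23} for a recent account.

Neither hierarchy contains the other. \citet{Kanazawa19} found a well-nested
language outside the control hierarchy. Conversely, the third level of the
control hierarchy contains $\{w\#w \mid w\in K\}$ for every context-free $K$,
and for the Dyck language this is not well-nested \citep{KS10}. Results on
well-nested grammars therefore do not decide whether some number of levels of
control suffices for MIX. To our knowledge, this question has been open from
the third level upward, also for larger alphabets.

We answer it negatively for all levels. If strings are read as paths in the
plane, then one level of control can cut a path into loops and fold each loop
in two. The main idea is that a fine enough square wave retains an undisturbed
stroke after such an operation. Each stroke carries smaller square waves, all
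on different scales so that none can cancel another, and the argument can then
be repeated.

Some ingredients are familiar. Paths with real coordinates were used for the
positive results of \citet{Salvati15} and \citet{Nederhof16}. That a
nonterminal determines the displacement of its yield is a standard observation,
used for example by \citet{MS83} and \citet{KS12}. Recursively nested strings
of growing complexity are known from the separation of context-free languages
from languages of finite index \citep{Salomaa69,BEEGL25}.

\section{The problem}
\label{sec:problem}

Consider a context-free grammar $G$ with a set of start symbols, in which each
rule has at most one occurrence of a nonterminal in its right-hand side marked
as the \emph{head}. In a derivation tree, a \emph{spine} is a maximal downward
path of nonterminal nodes that always proceeds to the head child. Every
nonterminal node lies on exactly one spine. The \emph{control word} of a spine
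lists the rules applied along it, from the top down. Given a language $C$ over
the alphabet of rules, a tree is \emph{admissible} if all its control words are
in $C$. We write $L(G,C)$ for the set of terminal yields of admissible trees
whose root is a start symbol.

Let $\lev{0}$ be the class of regular languages, and let $\lev{k+1}$ consist of
all $L(G,C)$ with $C\in\lev{k}$. \citet{Weir92} starts from the context-free
languages at level~1, has a single start symbol, and marks a terminal or the
empty string where we mark nothing. His level $k$ is thus included in
$\lev{k}$, which is all that matters for a negative result.

Each $\lev{k}$ is closed under intersection with regular languages and under
inverse letter-to-letter homomorphisms. For $k=0$ this is classical. For
$L(G,C)$, apply the usual construction to $G$, which annotates nonterminals
with pairs of states in the first case and replaces terminals by their
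preimages in the second, and keep the head marks. Mapping each new rule to the
rule it came from defines a letter-to-letter homomorphism $h$. The new grammar
with control language $h^{-1}(C)$ generates the required language, and
$h^{-1}(C)$ is on the same level as $C$ by induction.

For a homomorphism $\varphi:\Sigma^*\to\Z^m$ we call $\varphi(w)$ the
\emph{weight} of $w$. Weights are compared coordinatewise, and $\N$ includes
$0$. We will prove the following.

\begin{quote}
\textbf{Theorem.} \emph{Let $\Sigma$ be a finite alphabet, and let
$\varphi:\Sigma^*\to\Z^m$ be a surjective homomorphism with $m\geq 2$. There
are no $k$ and $K\in\lev{k}$ such that
$\varphi^{-1}(0)\subseteq K\subseteq\varphi^{-1}(\N^m)$.}
\end{quote}

With $\varphi(\la)=(1,0)$, $\varphi(\lb)=(0,1)$ and $\varphi(\lc)=(-1,-1)$, the
language $\varphi^{-1}(0)$ is MIX. The theorem also excludes its relaxations,
such as the set of strings with at least as many $\la$'s as $\lb$'s and at
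least as many $\lb$'s as $\lc$'s.

\section{Discrete view}
\label{sec:discrete}

A \emph{chain} is a finite sequence $z=(z_0,\ldots,z_n)$ of points in $\R^2$.
Its \emph{steps} are the vectors $z_{l+1}-z_l$, and its \emph{length} is the
sum of their Euclidean lengths. We write $z[i,j]$ for $(z_i,\ldots,z_j)$. For
weights in $\Z^2$, the chain of a string lists the weights of its prefixes. We
need two operations on chains.

For $\delta>0$, a \emph{$\delta$-bracketing} of $z$ is a set of index intervals
$[i,j]$ with $i<j$, called \emph{brackets}, such that:
\begin{itemize}[nosep]
\item $[0,n]$ is a bracket;
\item any two brackets with more than one index in common are nested; and
\item $|z_i-z_j|\leq\delta$ for every bracket $[i,j]$.
\end{itemize}
The \emph{piece} of a bracket $[i,j]$ is what remains of $z[i,j]$ after
deleting all indices that lie strictly inside a bracket properly contained in
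$[i,j]$. Whenever we delete the indices strictly inside some set of brackets,
each new step joins the two ends of a maximal bracket of that set, and so has
length at most $\delta$.

A \emph{fold} of a chain $y=(y_0,\ldots,y_n)$ is obtained by moving two
pointers inward until they meet. Formally, it is a chain with points
\[
y_{i_q}-y_{j_q}\qquad(0\leq q\leq u),
\]
where $i_0=0$, $j_0=n$, $i_u=j_u$, and all differences $i_{q+1}-i_q$ and
$j_q-j_{q+1}$ are $0$ or $1$. We call $i_u$ the \emph{meeting index}.

Fix a \emph{tolerance} $\delta$. A chain is \emph{$0$-reducible} if its
diameter is at most $\delta$. It is \emph{$(k+1)$-reducible} if it consists of
one point, or if it has a $\delta$-bracketing in which every piece has a
$k$-reducible fold. Reducibility is preserved by translating the chain, by
increasing the tolerance, and by scaling chain and tolerance together. A fold
in which only one pointer moves has the same diameter as the original chain. By
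induction, a chain of diameter at most $\delta$ is therefore $k$-reducible for
every $k$, and has a $k$-reducible fold.

All that we need to know about grammars is the following.
\begin{quote}
\textbf{(A)} \emph{Let $K\in\lev{k}$, and let $\varphi$ assign weights in
$\Z^2$ such that $\varphi(w)\geq v$ for all $w\in K$. Call $w\in K$ minimal if
$\varphi(w)=v$. There is a tolerance $\delta$ for which the chains of all
minimal strings are $k$-reducible.}
\end{quote}

For $k=0$, take a deterministic finite automaton for $K$. If two prefixes of
minimal strings lead to the same state, then exchanging them shows that each
weighs at least as much as the other. Such prefixes thus have only finitely
many weights, which bounds the diameter.

Now assume (A) for $k$, and let $K=L(G,C)$ with $C\in\lev{k}$. The weight of a
tree is that of its yield. Call a nonterminal $A$ \emph{used} if it labels the
top of a spine in an admissible derivation of a minimal string, and let $v_A$
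be the weight of the subtree there. This subtree can be replaced by any
admissible tree with root $A$ without affecting the other spines. Hence every
admissible tree with root $A$ has weight at least $v_A$. In particular, $v_A$
does not depend on the chosen occurrence.

We keep only those rules in which all right-hand side nonterminals other than
the head are used. Give each used nonterminal $B$ the weight $v_B$, and let
$\psi(\pi)$ be the total weight of the right-hand side of a rule $\pi$,
omitting its head. For used $A$, let $K_A$ be the set of those strings in $C$
that consist of kept rules and fit together as a spine with top $A$. This is
the intersection of $C$ with a regular language, so $K_A\in\lev{k}$. Each
string in $K_A$ can be completed to an admissible tree with root $A$, by
attaching a tree of weight $v_B$ to each non-head nonterminal $B$. So
$\psi\geq v_A$ on $K_A$, and the inductive hypothesis provides a tolerance
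$\delta_A$. Choose $\delta$ at least as large as every $\delta_A$, every
$|v_A|$, and, for every kept rule, the sum of the norms of the weights of its
non-head symbols.

Take an admissible derivation of a non-empty minimal string $w$. The children
of a node to the left of its head form its \emph{left flank}, and those to the
right its \emph{right flank}. If there is no head, all children form the left
flank. We regroup the derivation as a tree in which the children of a spine are
the flanks along it, and the children of a flank are its terminals and the
spines that start in it. Every spine and every flank covers an interval of
indices of the chain of $w$. Those intervals that have positive length form a
$\delta$-bracketing.

Given a bracket, take the lowest spine or flank that covers it. The piece $y$
of the bracket then consists of the boundaries between the children of that
spine or flank. For a flank, $y$ has diameter at most $\delta$, and thus a
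$k$-reducible fold. For a spine with top $A$, the control word
$\pi_1\cdots\pi_u$ is in $K_A$ and has weight exactly $v_A$. Write
$y=(y_0,\ldots,y_n)$, and let $i_q$ and $j_q$ be the indices reached from the
left and from the right after the flanks of $\pi_1,\ldots,\pi_q$. Each flank
accounts for at most one step of $y$, we have $i_u=j_u$, and
\[
\psi(\pi_1\cdots\pi_q)=(y_{i_q}-y_0)+(y_n-y_{j_q}).
\]
So the chain of the control word is a translate of a fold of $y$, and it is
$k$-reducible by the choice of $\delta$. This establishes (A).

\section{Continuous view}
\label{sec:continuous}

It remains to find chains that are not $k$-reducible. These will lie close to
certain curves, and we must allow for two kinds of disturbance: noise of very
small amplitude, and movement of limited total length.

An \emph{$\ep$-approximation} of a chain $z$ is a chain $z'$ with the same
indices such that $|z'_l-z_l|\leq\ep$ for all $l$. Let $\len{z}{\ep}$ be the
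least length of an $\ep$-approximation of $z$. This quantity does not grow if
we delete or repeat points, reverse or negate the chain, or increase $\ep$.

Let $\gamma:[0,1]\to\R^2$ be continuous and piecewise linear. Its \emph{span}
is $L=|\gamma(1)-\gamma(0)|$, and its \emph{deviation} is the maximum over $t$
of $|\gamma(t)-(1-t)\gamma(0)-t\gamma(1)|$. A \emph{probe} is a triple
$(\gamma,V,\ep)$ in which $\gamma$ has span $L>0$ and deviation at most
$L/100$, and in which $V>0$ and $0<\ep\leq L/100$.

A chain $z=(z_0,\ldots,z_n)$ \emph{follows} this probe on the \emph{window}
$[r,s]$ if there are a sign $\sigma\in\{1,-1\}$ and a non-decreasing or
non-increasing sequence of \emph{parameters} $t_r,\ldots,t_s\in[0,1]$ such
that:
\begin{enumerate}[label=(\roman*),nosep]
\item all steps of $z$ have length at most $\ep$;
\item $|t_s-t_r|\geq 1/2$;
\item the chain $h$ with $h_l=z_l-\sigma\gamma(t_l)$, for $r\leq l\leq s$,
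satisfies $\len{h}{\ep}\leq L/100$; and
\item $\len{z[0,r]}{\ep}\leq V$ and $\len{z[s,n]}{\ep}\leq V$.
\end{enumerate}
A chain continues to follow a probe if it is reversed or negated, or if points
are repeated. It also does so if points other than the ends of the window are
deleted, provided (i) still holds.

By (iii), any two points of $h$ are at most $3L/100$ apart. Together with the
bound on the deviation, this shows that $|z_l-z_{l'}|$ differs from
$L|t_l-t_{l'}|$ by at most $L/20$, for $l$ and $l'$ in the window. In
particular,
\begin{equation}
\label{eq:window}
|z_r-z_s|>\ep,\quad\text{and $z[r,s]$ has diameter at most $1.05\,L$.}
\end{equation}

We call a property of probes \emph{available} if, for any two distinct points,
any $V>0$ and any $\rho>0$, there is a probe $(\gamma,V,\ep)$ with this
property whose curve leads from the first point to the second with deviation at
most $\rho$. Note that $\gamma$ and $\ep$ may depend on $V$ and $\rho$. The
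properties of interest are the following, where reducibility refers to the
tolerance $\ep$ of the probe.
\begin{description}[nosep]
\item[$\PP_k$:] No chain that follows the probe is $k$-reducible.
\item[$\QQ_k$:] If $y$ follows the probe on $[r,s]$, then no fold of $y$ with
meeting index outside $[r,s]$ is $k$-reducible.
\item[$\RR_k$:] If $y$ follows the probe, then no fold of $y$ is $k$-reducible.
\end{description}
By~\eqref{eq:window}, every probe has $\PP_0$, so straight line segments show
that $\PP_0$ is available. We will pass from $\PP_k$ to $\QQ_k$, to $\RR_k$,
and to $\PP_{k+1}$, using the same construction three times.

\section{Square waves}
\label{sec:waves}

Let $\Pi$ be an available property, and let two distinct points and $V,\rho>0$
be given. We choose coordinates in which the points are $(0,0)$ and $(L,0)$,
and we may assume $\rho\leq L/100$. Set $b=\rho/6$. Take an even integer
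$N\geq 6$ so large that, with $d=L/N$,
\begin{equation}
\label{eq:N}
d\leq \frac{b}{100}\qquad\text{and}\qquad
\frac{4}{N}\,(3V+4L)\leq \frac{b}{100}.
\end{equation}

The \emph{skeleton} $\gamma^{0}$ is the square wave of Figure~\ref{fig:wave}.
While $t$ runs from $(i-1)/N$ to $i/N$, it moves right by $d/2$, then
vertically by $3b$, and then right by $d/2$ again, each at constant speed. The
vertical move is upward for odd $i$ and downward for even $i$, and is called a
\emph{stroke}. The first and last thirds of each stroke are its \emph{slots}.
We number the slots $1,\ldots,2N$, and write $J_\nu$ for the closed parameter
interval of slot $\nu$.

\begin{figure}[t]
\centering
\begin{tikzpicture}
\draw (0,0) -- (0.6,0) -- (0.6,1.8) -- (1.8,1.8) -- (1.8,0) -- (3,0)
 -- (3,1.8) -- (4.2,1.8) -- (4.2,0) -- (5.4,0) -- (5.4,1.8) -- (6.6,1.8)
 -- (6.6,0) -- (7.2,0);
\foreach \x in {0.6,1.8,3,4.2,5.4,6.6} {
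 \draw[line width=2.2pt] (\x,0) -- (\x,0.6);
 \draw[line width=2.2pt] (\x,1.2) -- (\x,1.8);
}
\fill (0,0) circle (2pt) node[below] {\small $(0,0)$};
\fill (7.2,0) circle (2pt) node[below] {\small $(L,0)$};
\node[left] at (0.6,0.35) {\small 1};
\node[left] at (0.6,1.5) {\small 2};
\node[right] at (1.8,1.5) {\small 3};
\node[right] at (1.8,0.35) {\small 4};
\draw[<->] (3,2.05) -- node[above] {\small $d$} (4.2,2.05);
\draw[<->] (6.9,1.2) -- node[right] {\small $b$} (6.9,1.8);
\end{tikzpicture}
\caption{The skeleton, with its slots drawn thick. In reality $d$ is much
smaller than $b$, and $b$ is much smaller than $L$.}
\label{fig:wave}
\end{figure}

We fill the slots one by one. Given $\gamma^{\nu-1}$, let $V_\nu$ be its arc
length plus $2V+L$. As $\Pi$ is available, there is a probe
$(\gamma_\nu,V_\nu,\ep_\nu)$ with property $\Pi$ that leads from the beginning
of slot $\nu$ to its end, with deviation at most
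\[
\min\{d/100,\ \ep_1/2,\ \ldots,\ \ep_{\nu-1}/2\}.
\]
Its span is $b$, so $\ep_\nu\leq b/100$. We obtain $\gamma^{\nu}$ from
$\gamma^{\nu-1}$ by substituting $\gamma_\nu$ for the slot, with its parameter
mapped linearly onto $J_\nu$. Finally we set
\[
\gamma=\gamma^{2N},\qquad
\ep=\min\{d/100,\ \ep_1/4,\ \ldots,\ \ep_{2N}/4\}.
\]
In this way, each slot is designed to withstand the length of the earlier ones,
while the later ones are mere noise to it:
\begin{align}
|\gamma(t)-\gamma^{0}(t)|&\leq d/100 &&\text{for all } t,\label{eq:skel}\\
|\gamma(t)-\gamma^{\nu-1}(t)|&\leq \ep_\nu/2 &&\text{for } t\notin J_\nu.
\label{eq:noise}
\end{align}
The deviation of $\gamma$ is at most $3b+d+d/100\leq\rho$. So $(\gamma,V,\ep)$
is a probe, which we call the \emph{square wave over $\Pi$}. Its purpose is the
following.

\begin{quote}
\textbf{(B)} \emph{Let $z$ follow $(\gamma,V,\ep)$ on $[r,s]$. Let $g$ be a
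chain with the same indices, with steps of length at most $\ep$ and with
$\len{g}{\ep}\leq V$. Let $M$ be a possibly empty set of indices in $[r,s]$
such that the restriction $z|M$ satisfies $\len{z|M}{2\ep}\leq 2V+2L$. Then
$z+g$ follows one of the probes $(\gamma_\nu,V_\nu,\ep_\nu)$, on a window that
is contained in $[r,s]$ and disjoint from $M$.}
\end{quote}

After negating or reversing both $z$ and $g$ if necessary, we may assume that
$z_l=\gamma(t_l)+h_l$ on the window, with non-decreasing parameters. Fix
shortest $\ep$-approximations $h'$ of $h$ and $g'$ of $g$, and a shortest
$2\ep$-approximation $f'$ of $z|M$. Their lengths add up to at most $3V+4L$.

We first discard the strokes that $z$ might skip. For $r\leq l<s$, let
$D_l=|\gamma(t_{l+1})-\gamma(t_l)|$, and call step $l$ a \emph{leap} if
$D_l\geq d/2$. By (i) we have $D_l\leq|h'_{l+1}-h'_l|+3\ep$. For a leap,
$3\ep\leq D_l/2$, and hence $D_l\leq 2|h'_{l+1}-h'_l|$. By (iii), the sum of
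$D_l$ over all leaps is at most $L/50$.

Say that step $l$ \emph{touches} a stroke if $[t_l,t_{l+1}]$ meets the
parameter interval of that stroke. If it touches $p$ strokes, then
$D_l\geq(p-1)d-d/50$, by~\eqref{eq:skel}. So a step that is not a leap touches
at most one stroke, while a leap touches at most $D_l/d+1.02\leq 4D_l/d$. All
leaps together touch at most $4L/(50d)=0.08N$ strokes. By (ii), at least
$N/2-1$ strokes have their parameter interval strictly between $t_r$ and $t_s$.
At least $N/2-1-0.08N\geq N/4$ of these are not touched by any leap.

The indices whose parameters belong to a given stroke form an interval, and
these intervals are disjoint for different strokes. By~\eqref{eq:N}, we can
therefore choose one of the remaining strokes such that, restricted to its
indices, $h'$, $g'$ and $f'$ together have length at most $b/100$.

Suppose $M$ contained indices $l$ and $l'$ with parameters in the two different
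slots of this stroke. The slots are at distance $b$ from each other, so
\[
|z_l-z_{l'}|\geq b-d/50-b/100-2\ep>b/2.
\]
But the bound on $f'$ gives $|z_l-z_{l'}|\leq b/100+4\ep<b/2$. Hence the stroke
has a slot $\nu$ such that no index in $M$ has its parameter in $J_\nu$.

A step that touches our stroke is not a leap, and so touches no other stroke.
The height of the skeleton is then monotone on $[t_l,t_{l+1}]$, and changes by
at most $d/2+d/50<b/100$. Apply this to the step with
$t_l<\min J_\nu\leq t_{l+1}$ and to the step with $t_l\leq\max J_\nu<t_{l+1}$.
We find that the indices with parameters in $J_\nu$ form an interval $[r',s']$
with $r<r'<s'<s$, where $t_{r'}$ lies in the first hundredth of $J_\nu$ and
$t_{s'}$ in the last.

We now check that $z+g$ follows $(\gamma_\nu,V_\nu,\ep_\nu)$ on $[r',s']$, with
the parameters rescaled from $J_\nu$ to $[0,1]$. Condition (i) holds as
$2\ep\leq\ep_\nu$, and (ii) has just been shown. For (iii), the difference
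between $z+g$ and the curve is $h+g$. On $[r',s']$ this has the
$2\ep$-approximation $h'+g'$, of length at most $b/100$.

For (iv), let $z'$ be an $\ep$-approximation of $z[0,r]$ of length at most $V$.
We approximate $z+g$ on $[0,r']$ by the chain with points
\[
\begin{array}{ll}
z'_l+g'_l & \text{for } l\leq r,\\
\gamma^{\nu-1}(t_l)+h'_l+g'_l & \text{for } r<l<r',\\
z_l+g_l & \text{for } l=r'.
\end{array}
\]
By~\eqref{eq:noise}, the error is at most $2\ep+\ep_\nu/2\leq\ep_\nu$. There
are at most two steps from one part to the next, each of length at most
$2\ep+2\ep_\nu\leq 3b/100$. As the parameters are monotone, the total length is
at most the arc length of $\gamma^{\nu-1}$ plus $2V+L/100+6b/100$, which is at
most $V_\nu$. The indices from $s'$ onward are treated in the same way. This
establishes (B).

\section{Surviving one level of control}
\label{sec:level}

In each of the three arguments below, (B) leads to a probe with
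$\ep_\nu\geq\ep$. A chain that is not $k$-reducible with tolerance $\ep_\nu$ is
not $k$-reducible with tolerance $\ep$ either.

Suppose first that $\PP_k$ is available. We show that the square wave over
$\PP_k$ has $\QQ_k$. Let $y=(y_0,\ldots,y_n)$ follow it on $[r,s]$, and
consider a fold with meeting index $e>s$. The fold equals $z+g$, where
$z_q=y_{i_q}$ and $g_q=-y_{j_q}$. The chain $z$ is $y[0,e]$ with some points
repeated, so it follows the square wave. The chain $g$ is $y[e,n]$, reversed,
negated and with some points repeated. Its steps therefore have length at most
$\ep$, and $\len{g}{\ep}\leq V$ by (iv). By (B) with $M=\emptyset$, the fold
follows a probe with $\PP_k$, so it is not $k$-reducible. For $e<r$, exchange
the roles of $z$ and $g$.

Next, suppose that $\QQ_k$ is available. We show that the square wave over
$\QQ_k$ has $\RR_k$. Let $y$ follow it on $[r,s]$, and consider any fold, with
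meeting index $e$. By (B) with $g=0$ and $M=\{e\}\cap[r,s]$, the chain $y$
follows a probe with $\QQ_k$ on a window that does not contain $e$. So the fold
is not $k$-reducible.

Lastly, suppose that $\RR_k$ is available. We show that the square wave over
$\RR_k$ has $\PP_{k+1}$. Let $z=(z_0,\ldots,z_n)$ follow it on $[r,s]$, and
take any $\ep$-bracketing of $z$. We must find a piece without a $k$-reducible
fold. Call a bracket \emph{inner} if it is contained in $[r,s]$ and
\emph{outer} otherwise; see Figure~\ref{fig:brackets}. The bracket $[0,n]$ is
outer, since by~\eqref{eq:window} the window itself is not a bracket.

\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.95]
\draw (0,0) -- (12,0);
\draw[line width=2.2pt] (5.3,0) -- (7,0);
\foreach \x/\name in {0/0,2.5/r,9.5/s,12/n} {
 \draw (\x,0.1) -- (\x,-0.1) node[below] {\small $\name$};
}
\node[above] at (5.3,0) {\small $r'$};
\node[above] at (7,0) {\small $s'$};
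\foreach \a/\c/\h in {0/12/1.5,0.7/4.6/0.9,1.6/3.3/0.5,7.8/11.3/0.9,8.8/10.4/0.5}
 \draw (\a,0) -- (\a,\h) -- (\c,\h) -- (\c,0);
\foreach \a/\c in {3.7/4.2,5.8/6.4,8.1/8.5}
 \draw[dashed] (\a,0) -- (\a,-0.4) -- (\c,-0.4) -- (\c,0);
\foreach \x in {3.3,4.6,7.8,8.8} \fill (\x,0) circle (2.2pt);
\end{tikzpicture}
\caption{Outer brackets (solid) and inner brackets (dashed). The dots form the
set $M$. The new window $[r',s']$ avoids $M$, so what remains of it lies in a
single piece.}
\label{fig:brackets}
\end{figure}

Delete all indices that lie strictly inside an inner bracket, and call the
result $z^*$, keeping the original numbering. The indices $r$ and $s$ remain
and all steps have length at most $\ep$, so $z^*$ still follows the square
wave. If an index strictly inside an inner bracket belongs to an outer bracket,
then the two brackets are nested, and the outer one contains the inner one. In
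particular, no end of an outer bracket has been deleted.

Let $M$ be the set of ends of outer brackets that lie in $[r,s]$. It is the
union of the set $M_1$ of right ends of brackets that begin before $r$ and the
set $M_2$ of left ends of brackets that finish after $s$. The brackets of the
first kind all contain $r-1$ and $r$, so they are nested: as the right end
moves to the right, the left end stays or moves to the left. Hence $z|M_1$ lies
pointwise within $\ep$ of a chain that is obtained from $z[0,r]$ by deleting,
repeating and reversing. By (iv) this gives $\len{z|M_1}{2\ep}\leq V$, and
likewise $\len{z|M_2}{2\ep}\leq V$. No index in $M_2$ is smaller than an index
in $M_1$, as the two brackets would overlap without being nested.
With~\eqref{eq:window} for the step from $M_1$ to $M_2$, we obtain
\[
\len{z|M}{2\ep}\leq 2V+1.05\,L+4\ep\leq 2V+2L.
\]

By (B) with $g=0$, the chain $z^*$ follows a probe with $\RR_k$ on a window
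$[r',s']$ that is disjoint from $M$. Each outer bracket then either contains
$[r',s']$ or is disjoint from it. Let $F$ be the smallest outer bracket that
contains it. The piece of $F$ contains every index of $z^*$ in $[r',s']$, since
no smaller outer bracket meets this window. It contains no deleted index, since
an inner bracket with an index of $F$ strictly inside it is properly contained
in $F$. The piece is thus obtained from $z^*$ by deleting points outside
$[r',s']$, and its steps have length at most $\ep$. So it follows the same
probe with $\RR_k$, and has no $k$-reducible fold.

Square waves exist for all end points, all $V$ and all $\rho$. By induction,
$\PP_k$ is therefore available for every $k$.

\section{The contradiction}

Assume that $\varphi$ is as in the theorem, and that some $K\in\lev{k}$
satisfies $\varphi^{-1}(0)\subseteq K\subseteq\varphi^{-1}(\N^m)$. We draw
chains using the first two coordinates of $\varphi$. By (A) with $v=0$, there
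is a tolerance $\delta$ for which the chain of every string in
$\varphi^{-1}(0)$ is $k$-reducible. By Section~\ref{sec:level}, there is a
probe $(\gamma,1,\ep)$ from $(0,0)$ to $(1,0)$ with property $\PP_k$.

Close $\gamma$ by the straight segment back to $(0,0)$. For a large integer
$\lambda$, choose sample points in order along this closed curve, at most
$1/\lambda$ apart and including $\gamma(0)$, $\gamma(1)$ and the final return
to the origin. Multiply them by $\lambda$ and round to the nearest point of
$\Z^2$. Consecutive rounded points differ by at most $2$ in each coordinate.

As $\varphi$ is surjective, we can fix four strings whose weights are the first
two unit vectors of $\Z^m$ and their negatives. Each rounded point can be
joined to the next by a non-empty product of at most four of these strings.
Concatenating all the products gives a string $w$ with $\varphi(w)=0$.

Let $z$ be the chain of $w$ divided by $\lambda$. There is a constant $c$,
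independent of $\lambda$, such that every step of $z$ has length at most
$c/\lambda$ and every point of $z$ is within $c/\lambda$ of the sample point
most recently passed. Let $s$ be the index at which the sample point
$\gamma(1)$ is passed, and for $l\leq s$ let $t_l$ be the parameter of the most
recent sample point. If $\lambda\geq c/\ep$, then $z$ follows the probe on
$[0,s]$. Indeed, (i) and (ii) are immediate, the chain $h$ in (iii) is within
$\ep$ of a constant chain, and for (iv) the sample points on the returning
segment give an $\ep$-approximation of length $1$.

By $\PP_k$, the chain $z$ is not $k$-reducible with tolerance $\ep$. By the
choice of $\delta$, it is $k$-reducible with tolerance $\delta/\lambda$. For
$\lambda\geq\max(c,\delta)/\ep$ these two statements contradict each other,
which proves the theorem.

\section{Conclusions and outlook}

We have shown that MIX lies outside every level of the control hierarchy. The
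suggestion of \citet{JVW91} is thereby confirmed for this entire family of
formalisms, and for all formalisms weakly equivalent to one of its levels. For
the second level, we obtain a new proof of the theorem of \citet{KS12}.

The theorem also determines which systems of homogeneous linear equations on
letter counts can be imposed on freely ordered strings. For any homomorphism
$\varphi:\Sigma^*\to\Z^m$, the weights of the letters that occur in
$\varphi^{-1}(0)$ generate a submonoid of $\Z^m$ that is a group. If its rank
is at most one, then $\varphi^{-1}(0)$ is accepted with a single counter, and
otherwise the theorem applies. So $\varphi^{-1}(0)$ is in the control hierarchy
if and only if it is context-free. This excludes the analogues of MIX with more
letters, and the word problems of $\Z^m$ for $m\geq 2$. As Weir's levels are
closed under inverse homomorphisms \citep{Weir92}, it also excludes the word
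problem of every finitely generated group that contains $\Z^2$.

The second dimension entered the proof in the square wave, whose strokes can be
made as numerous as we like without the curve ever meeting itself. What we used
about control is that a string is rearranged only a bounded number of times,
once per level. Well-nested grammars are not limited in this way, and our
result does not decide whether they can generate MIX. It is also natural to ask
whether every group with its word problem in the control hierarchy already has
a context-free word problem. Answering this would require a replacement for
(A) in which weights need not commute.

\end{document}
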